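# Optimal upper limits from dark matter direct detection under information-divergence uncertainties

Claude

*Autonomous unpublished manuscript*

## Abstract

Uncertainties in the dark matter velocity distribution have been bracketed by minimizing the total recoil rate over all distributions within a given information divergence of the Maxwell-Boltzmann form. We determine how strong a limit the same assumption can support when the full event data are used. We construct explicit unbinned limits that hold for every allowed halo and background normalization. At any exposure, the expected 90% C.L. limit is within a factor 3.61 of the best achievable by any method. At large exposure, a second construction attains the optimum exactly. The gain over rate-based brackets is unbounded. Near the kinematic threshold we derive its asymptotic form, including the constant. With a neutrino background of uncertain normalization, we find a critical divergence in closed form. Below it, our limit keeps improving with exposure while the rate-based limit saturates. Above it, the neutrino fog becomes a strict floor, whose height we compute.

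## 1 Introduction

When a signal prediction depends on an uncertain function $f$, an upper limit on the signal strength involves two choices: the set of functions that is allowed, and the statistic that summarizes the data. If the statistic is fixed in advance, optimizing over $f$ gives the most conservative limit for that statistic. This need not be the strongest limit that is valid for all allowed $f$.

In dark matter direct detection, $f$ is the local velocity distribution. Herrera and Rappelt [1] required it to lie within a divergence $\Delta$ of the Standard Halo Model (SHM), and optimized the expected number of events. Herrera [2] extended this to the non-relativistic effective theory. Earlier interpolations between the SHM and an arbitrary halo used pointwise bounds [3] or entropic priors [4]. Spectral information enters halo-independent analyses, *e.g.* [5–7], and simulation-based inference over selected halo models [8], but these do not address coverage over a divergence ball. Halo uncertainties are also known to enlarge the neutrino fog [9–11], and Ref. [9] exhibited a halo whose spectrum is almost that of solar neutrinos. Ref. [1] notes that counting events will be insufficient in this regime, and leaves a spectral treatment open.

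We keep the assumption of Refs. [1,2] and optimize over the statistical method as well as over the halo. This gives limits that are provably close to the best possible, or equal to it, together with the exact conditions under which no method can make progress.

Several of our tools are known. Weighted event counts have been used for limits in Ref. [12]. Least favourable signals and robust matched filters were developed in Refs. [13,14], and near-optimal tests between convex sets of Poisson intensities in Ref. [15]. The likelihood ratio against the closest member of a convex hypothesis is the basis of Ref. [16]. Result 2 below adapts these ideas and standard asymptotic theory to the present problem. To our knowledge, the guarantee on the expected limit (Result 1), the threshold law (Result 3) and the critical divergence and floor (Result 4) are new.

Section 2 sets up the optimization problems, and section 3 collects the distance measures. Sections 4 and 5 give the limits at finite and at large exposure. Section 6 treats the kinematic threshold, and section 7 the neutrino fog. Two longer proofs are placed in the appendices.

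## 2 Functional optimization

Let $x$ denote everything recorded about an event, which may include its energy, time, direction and detector. For an exposure $\mathcal E$, the events $x_i$ form a Poisson process with intensity $\mathcal E\lambda(x)$, where

$$
\lambda=\sigma s_f+b_\theta,\qquad s_f(x)=\int R(x,v)\,f(dv),\qquad b_\theta=b+\sum_j\theta_jb_j . \tag{1}
$$

Here $\sigma$ is the cross section at fixed dark matter mass and density, and $R\ge0$ is the response to a stream of velocity $v$. The finitely many parameters $\theta_j$ describe background uncertainties. This covers nuclear and electron recoils and any effective operator. We assume:

* The nominal background $b$ is positive, $B=\int b\,dx$ is finite, and $R/b$ and $b_j/b$ are bounded.
* The parameter $\theta$ ranges over a compact convex set $\Theta$ with $0$ in its interior, and $b_\theta\ge\kappa b$ for some $\kappa>0$. For a known background, $\theta$ is absent.
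* The allowed halos form a nonempty, convex, weakly compact set $\mathcal B$ of probability distributions on a compact velocity domain. Weak convergence of $f$ implies convergence of $s_f(x)$ for almost every $x$.

The last property holds if $R$ is continuous in $v$. It also holds for a kinematic step at $v_{\min}(E_R)$, since a distribution has at most countably many atoms.

Fix $0<\alpha<1/2$. We call a function $\hat\sigma\in[0,\infty]$ of the data a *valid limit* if

$$
P_{\sigma,f,\theta}(\hat\sigma<\sigma)\le\alpha\qquad\text{for all }\sigma\ge0,\ f\in\mathcal B,\ \theta\in\Theta . \tag{2}
$$

We compare valid limits under the background-only distribution $P_0$ with $\theta=0$, and write $E_0$ for its expectation.

The conservative edge of a rate-based bracket is one such limit. It is $N_{\rm up}/(\mathcal E S_-)$, where $N_{\rm up}$ is the Poisson limit on the number of signal events and

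$$
S_-=\min_{f\in\mathcal B}\int s_f\,dx . \tag{3}
$$

We call it the *counting limit*. If $S_-=0$, some allowed halo produces no signal, and Eq. (2) forces $P_0(\hat\sigma=\infty)\ge1-\alpha$ for every method.

We replace Eq. (3) by two other convex problems. The first is

$$
\textbf{Minimize: }\ \mathcal E\int\Big(\lambda-b-b\ln\frac{\lambda}{b}\Big)dx\qquad\textbf{subject to: }\ \lambda=\sigma s_f+b_\theta,\ \ f\in\mathcal B,\ \ \theta\in\Theta , \tag{4}
$$

whose minimum we denote by $K(\sigma)$. The objective is the Kullback-Leibler (KL) divergence $D_{KL}(P_0\|P_{\sigma,f,\theta})$ between the two distributions of the data. The second is

$$
\textbf{Minimize: }\ \int\frac{\big(s_f-\sum_jc_jb_j\big)^2}{b}\,dx\qquad\textbf{subject to: }\ f\in\mathcal B,\ \ c_j\in\mathbb R , \tag{5}
$$

whose minimum we denote by $I$. Both minima are attained, by compactness and dominated convergence. In Eq. (5), the minimization over $c$ is an orthogonal projection.

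## 3 Distance measures: Information divergences

Let $f_0$ be the SHM distribution and let $F$ be convex with $F(1)=0$. We take $\mathcal B=\{f: D(f)\le\Delta\}$, with

$$
D(f)=\int f_0\,F(f/f_0)\,dv . \tag{6}
$$

As usual, any part of $f$ that is singular with respect to $f_0$ contributes its mass times $\lim_{t\to\infty}F(t)/t$. The functional $D$ is convex and weakly lower semicontinuous [17], so $\mathcal B$ satisfies the assumptions above. The choices $F=t\ln t$ and $F=-\ln t$ give $D_{KL}(f\|f_0)$ and $D_{KL}(f_0\|f)$. Both orders appear in Ref. [1], and Ref. [2] uses the second. We treat both.

For a bounded function $r(v)$, Jensen's inequality gives, for all $f\in\mathcal B$,

$$
\int r\,df\ \ge\ -\frac1\tau\Big(\Delta+\ln\int f_0\,e^{-\tau r}dv\Big),\qquad \tau>0,\qquad\text{for }D_{KL}(f\|f_0), \tag{7}
$$

$$
\int r\,df\ \ge\ e^{-\Delta}\exp\Big(\int f_0\ln(r+\tau)\,dv\Big)-\tau,\qquad \tau>-\inf r,\qquad\text{for }D_{KL}(f_0\|f). \tag{8}
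$$

These are the standard dual bounds of robust optimization, and their suprema over $\tau$ equal the minimum of the left side [18]. When the best $\tau$ is interior, the minimizers are $f\propto f_0e^{-\tau r}$ and $f\propto f_0/(r+\tau)$, respectively.

## 4 Upper limits at finite exposure

Suppose that $S_->0$, and put $L=\ln(1/\alpha)$. The pairs $(\sigma,\lambda)$ allowed by Eq. (1) form a convex set, so $K(\sigma)$ is convex. It obeys $0\le K(\sigma)\le\sigma\mathcal E S_-$. It also grows without bound, because Jensen's inequality bounds the objective below by $\mathcal E[\Lambda-B-B\ln(\Lambda/B)]$, with $\Lambda=\int\lambda\,dx\ge\sigma S_-$. Hence there is a unique $\sigma_1$ with

$$
K(\sigma_1)=L . \tag{9}
$$

Let $\lambda_*=\sigma_1s_{f_*}+b_{\theta_*}$ solve Problem (4) at $\sigma_1$, and define

$$
w=\ln\frac{\lambda_*}{b},\qquad \omega=1-e^{-w},\qquad S_\omega=\int\omega\,s_{f_*}dx,\qquad B_\omega=\int\omega\,b_{\theta_*}dx .
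$$

None of these quantities depends on the data.

**Result 1.** *The limit*

$$
\hat\sigma_1=\max\{0,X\},\qquad X=\frac{\sum_iw(x_i)-\mathcal EB_\omega+L}{\mathcal ES_\omega}, \tag{10}
$$

*is valid at every exposure. Its expectation, and that of any valid limit $\hat\sigma$, obey*

$$
E_0\hat\sigma_1\le\frac{\sigma_1}{2}\Big(1+\sqrt{1+1/L}\Big),\qquad E_0\hat\sigma\ge\frac{\sigma_1}{2}\Big(1-\frac{1-\alpha}{L}\Big). \tag{11}
$$

*At 90% C.L. the two coefficients of $\sigma_1$ are $1.0988$ and $0.3046$. No valid method can therefore improve on $E_0\hat\sigma_1$ by more than a factor $3.61$.*

*Validity.* The first-order condition for Problem (4) reads $\int\omega(\lambda-\lambda_*)dx\ge0$ for all feasible $\lambda$. Varying $f$ and $\theta$ separately gives

$$
\int\omega\,s_f\,dx\ge S_\omega,\qquad \int\omega\,b_\theta\,dx\ge B_\omega\qquad\text{for all }f\in\mathcal B,\ \theta\in\Theta . \tag{12}
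$$

Define $J=\int\omega(\lambda_*-b)dx=\int b\,(y-1)^2/y\,dx$, where $y=\lambda_*/b$. For every $y>0$,

$$
\frac{(y-1)^2}{y}\ge y-1-\ln y,\qquad \frac{(y-1)^2}{y}\ge\ln^2y . \tag{13}
$$

The first inequality is equivalent to $\ln y\ge1-1/y$. The second follows from $|t|\le|2\sinh(t/2)|$ with $t=\ln y$. The first gives $\mathcal EJ\ge L$. Taking $\theta=0$ in Eq. (12), we find

$$
\sigma_1S_\omega=\int\omega\lambda_*\,dx-B_\omega\ge J>0 . \tag{14}
$$

Now let $T=\sum_iw(x_i)$. For any $(\sigma,f,\theta)$, the Laplace functional of the Poisson process and Eq. (12) give

$$
E\,e^{-T}=\exp\Big(-\mathcal E\int\omega\lambda\,dx\Big)\le e^{-\mathcal E(\sigma S_\omega+B_\omega)} .
$$

The event $\hat\sigma_1<\sigma$ implies $T<\mathcal E(\sigma S_\omega+B_\omega)-L$. By Markov's inequality, its probability is at most $e^{-L}=\alpha$.

*Expected limit.* Since $\omega\lambda_*=\lambda_*-b$, Eq. (9) gives

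$$
E_0T=\mathcal E\int bw\,dx=\mathcal E(\sigma_1S_\omega+B_\omega)-L ,
$$

so that $E_0X=\sigma_1$. By Eqs. (13) and (14),

$$
{\rm Var}_0X=\frac{\int bw^2dx}{\mathcal ES_\omega^2}\le\frac{J}{\mathcal ES_\omega^2}\le\frac{\sigma_1^2}{\mathcal EJ}\le\frac{\sigma_1^2}{L}. \tag{15}
$$

The first bound in Eq. (11) follows from $\max\{0,X\}=(X+|X|)/2$ and $E_0|X|\le(E_0X^2)^{1/2}$.

*Bound on all methods.* We relate the expected limit to exclusion probabilities, following Pratt [19]. For $0<t\le1$, the intensity $t\lambda_*+(1-t)b$ belongs to the allowed model $(t\sigma_1,f_*,t\theta_*)$. Call its distribution $P_t$. Convexity gives $D_{KL}(P_0\|P_t)\le tL$.

Let $\beta(t)=P_0(\hat\sigma<t\sigma_1)$. By Eq. (2), the same event has probability at most $\alpha$ under $P_t$. The KL divergence cannot increase when the data are reduced to a single event, so whenever $\beta(t)\ge\alpha$,

$$
d(\beta(t)\|\alpha)\le tL,\qquad d(\beta\|\alpha)\equiv\beta\ln\frac\beta\alpha+(1-\beta)\ln\frac{1-\beta}{1-\alpha}.
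$$

On $[\alpha,1]$ the function $d(\cdot\|\alpha)$ increases from $0$ to $L$. Thus $\beta(t)\le\bar\beta(t)$, where $d(\bar\beta(t)\|\alpha)=tL$, and

$$
\frac{E_0\hat\sigma}{\sigma_1}\ge\int_0^1\big(1-\bar\beta(t)\big)dt=\frac1L\int_\alpha^1d(\beta\|\alpha)\,d\beta=\frac12\Big(1-\frac{1-\alpha}{L}\Big).\qquad\square
$$

Validity uses only Eq. (12). One may therefore compute $w$ approximately, and replace $S_\omega$ and $B_\omega$ by lower bounds on the left sides of Eq. (12), provided that the first is positive. Eqs. (7) and (8) supply such a bound, with $r(v)=\int\omega R\,dx$. An inexact solution of Problem (4) then costs sensitivity but not coverage.

Markov's inequality can also be replaced by the exact worst-case probability. One then quotes the supremum of those $\sigma$ for which $\sup_{f,\theta}P_{\sigma,f,\theta}(T\le T_{\rm obs})>\alpha$. This limit is valid and never exceeds $\hat\sigma_1$. With $w=1$ the same prescription is the counting limit. Choosing between the two weights before unblinding, by their expected limits, therefore never does worse on average than counting.

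## 5 Upper limits at large exposure

At large exposure the constant factor can be removed. Suppose that $I>0$, and let $(f_*,c_*)$ now solve Problem (5). Define

$$
h=\frac{s_{f_*}-\sum_jc_{*j}b_j}{b},\qquad M=\sup|h|,\qquad w=\frac hM,\qquad \gamma=\Big(\kappa\,\mathcal E\int bw^2dx\Big)^{-1/2},
$$

together with $T=\sum_iw(x_i)$ and $Q=\sum_iw(x_i)^2$. Let $\Phi$ be the standard normal distribution function, and define $z_\alpha$ by $\Phi(-z_\alpha)=\alpha$. For $2\gamma<\alpha$ we set

$$
\hat\sigma_2=\max\left\{0,\ \frac{T-\mathcal E\int bw\,dx+z_{\alpha-2\gamma}\big(\sqrt Q+\sqrt{2\ln(1/\gamma)}\big)}{\mathcal EI/M}\right\}, \tag{16}
$$

and otherwise $\hat\sigma_2=\infty$.

**Result 2.** *The limit $\hat\sigma_2$ is valid. For every $t>0$ and every family of valid limits $\hat\sigma$,*

$$
\limsup_{\mathcal E\to\infty}P_0\big(\sqrt{\mathcal E}\,\hat\sigma<t\big)\ \le\ \lim_{\mathcal E\to\infty}P_0\big(\sqrt{\mathcal E}\,\hat\sigma_2<t\big)=\Phi\big(t\sqrt I-z_\alpha\big). \tag{17}
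$$

The proof is given in Appendix A. The best possible median limit is thus $z_\alpha/\sqrt{\mathcal EI}$ to leading order, and $\hat\sigma_2$ attains it, along with the rest of the sensitivity band.

For a known background, the central limit theorem gives a median counting limit of $z_\alpha\sqrt{B/\mathcal E}/S_-$. The improvement factor is

$$
G=\frac{\sqrt{BI}}{S_-}\ge1 , \tag{18}
$$

since $S_-\le\int s_{f_*}dx\le\sqrt{BI}$ by the Cauchy-Schwarz inequality. The improvement is strict unless the least favourable spectrum $s_{f_*}$ is proportional to the background.

## 6 Upper limits near the kinematic threshold

From now on $f$ is the laboratory speed distribution on $[0,v_+]$. Suppose that the detector responds to a stream if and only if $v>v_{\rm th}>0$. Let $p\in(0,1)$ be the SHM fraction above $v_{\rm th}$.

By Jensen's inequality, the closest halo with no particles above threshold is $f_0/(1-p)$, restricted to $v\le v_{\rm th}$. A finite limit therefore exists if and only if

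$$
\Delta<\Delta_c\equiv(1-p)\,F\Big(\frac1{1-p}\Big)+p\,F(0). \tag{19}
$$

For $D_{KL}(f\|f_0)$ this gives $\Delta_c=-\ln(1-p)$. For $v_{\rm th}>v_{\rm esc}-v_E$, the SHM fraction is the elementary integral

$$
p=\frac{1}{\sqrt\pi\,N_{\rm esc}v_0v_E}\int_{v_{\rm th}}^{v_{\rm esc}+v_E}v\Big[e^{-(v-v_E)^2/v_0^2}-e^{-v_{\rm esc}^2/v_0^2}\Big]dv ,
$$

where $N_{\rm esc}$ normalizes the truncated Maxwellian. Take the values of Ref. [1]: $v_0=220$ km/s, $v_{\rm esc}=544$ km/s and $v_E\simeq233$ km/s. Sensitivity is then lost at $v_{\rm th}\simeq500$ km/s for $\Delta=0.1$, and at $v_{\rm th}\simeq640$ km/s for $\Delta=0.01$. Both lie well below the SHM endpoint of $777$ km/s.

For $D_{KL}(f_0\|f)$ one has $\Delta_c=\infty$, but the loss is exponential. Multiply the SHM tail by $\zeta=e^{-\Delta/p}$ and rescale the remainder to keep the normalization. The divergence of this halo is

$$
p\ln\frac1\zeta+(1-p)\ln\frac{1-p}{1-\zeta p}\le\Delta ,
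$$

and its spectrum is $\zeta s_{f_0}$. If $\hat\sigma$ is valid over $\mathcal B$, then $\zeta\hat\sigma$ is valid for the SHM. The best limit over $\mathcal B$ is therefore weaker than the best SHM limit by at least $e^{\Delta/p}$, for any operator. For $\Delta=0.1$ and $p=0.01$ this exceeds $2\times10^4$. The moderate low-mass KL uncertainties reported in Refs. [1,2] thus cannot persist once $p\ll\Delta$, in either order of the divergence.

We now determine how the limit diverges as $\Delta\to\Delta_c$. Consider elastic, velocity-independent scattering off one nuclear species, with ideal energy resolution. Labelling events by $u=v_{\min}(E_R)\in[v_{\rm th},v_+]$, we have

$$
s_f(u)=k(u)\,\eta_f(u),\qquad \eta_f(u)=\int_{v>u}\frac{f(dv)}{v}, \tag{20}
$$

where $k$ contains the form factor, the efficiency and the Jacobian.

**Result 3.** *Take $D=D_{KL}(f\|f_0)$ and a known background. Let $k$ and $b$ be positive and continuous on $[v_{\rm th},v_+]$, with values $k_0$ and $b_0$ at threshold. Let $f_0$ be bounded, and continuous at $v_{\rm th}$ with $a=f_0(v_{\rm th})>0$. As $\epsilon=e^{-\Delta}-(1-p)\to0^+$,*

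$$
S_-\simeq\frac{k_0\,\epsilon^2}{4(1-p)\,a\,v_{\rm th}},\qquad I\simeq\frac{k_0^2\,\epsilon^3}{27(1-p)^2\,a\,b_0\,v_{\rm th}^2},\qquad G\simeq4\sqrt{\frac{aB}{27\,b_0\,\epsilon}} , \tag{21}
$$

*where $\simeq$ means that the ratio tends to one. Counting in the best possible energy region, chosen separately for each $\epsilon$, still loses a factor of at least ${\rm const}\times\sqrt{\ln(1/\epsilon)}$ against $\hat\sigma_2$.*

The proof is given in Appendix B. The gains refer to median limits, with the large-exposure limit taken first.

The counting limit diverges as $\epsilon^{-2}$, and the optimal limit only as $\epsilon^{-3/2}$. To leading order, the rate is minimized by suppressing the SHM tail exponentially, as $e^{-(v-v_{\rm th})/\ell}$. The halo that is hardest to exclude has instead the power-law suppression $[1+(v-v_{\rm th})/\ell]^{-2}$, with $\ell\simeq\epsilon/(3a)$. Minimizing the rate therefore does not identify the least favourable halo for a spectral search.

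## 7 Upper limits in the neutrino fog

We keep Eq. (20), with $k>0$ almost everywhere, and allow any divergence of the form (6). Let the background contain a coherent neutrino component $b_1$ with fractional uncertainty $\delta<1$. Then $b_\theta=b+\theta b_1$ with $|\theta|\le\delta$, and the rest of the background is known.

We take the same nuclear form factor for neutrino and spin-independent dark matter scattering. With $\mu$ the dark matter-nucleus reduced mass, $m_NE_R/2=\mu^2u^2$. A neutrino flux $\Phi_\nu$ therefore gives

$$
b_1(u)\propto k(u)\int_{\mu u}^\infty\Phi_\nu(E_\nu)\Big(1-\frac{\mu^2u^2}{E_\nu^2}\Big)dE_\nu .
$$

The bracket equals $\int_u^{E_\nu/\mu}(2\mu^2v/E_\nu^2)\,dv$. Exchanging the integrals shows that the neutrino spectrum is exactly a dark matter spectrum:

$$
b_1=n\,s_\varphi,\qquad \varphi(v)\propto v^2\int_{\mu v}^\infty\frac{\Phi_\nu(E_\nu)}{E_\nu^2}\,dE_\nu\qquad(v>v_{\rm th}). \tag{22}
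$$

This is the usual inversion of the halo integral [5], applied to the background. We normalize $\varphi$ to one on $v>v_{\rm th}$, which fixes the cross section $n$. We assume that $v_+$ is large enough to contain the support of $\varphi$.

The function $\eta_f$ on $u\ge v_{\rm th}$ determines $f$ above threshold. Hence $s_f$ is a multiple of $b_1$ if and only if $f=q\varphi$ on $v>v_{\rm th}$, for some $q\in[0,1]$. By Jensen's inequality, the closest such halo is proportional to $f_0$ below threshold. Its divergence is

$$
\Psi(q)=(1-p)\,F\Big(\frac{1-q}{1-p}\Big)+\int_{v>v_{\rm th}}f_0\,F\Big(\frac{q\varphi}{f_0}\Big)dv . \tag{23}
$$

We define $\Delta_\nu=\min_q\Psi(q)$. Since $\Psi(0)=\Delta_c$, we have $\Delta_\nu\le\Delta_c$.

**Result 4.** *There are three regimes.*

1. *If $\Delta<\Delta_\nu$, then $I>0$, and the optimal median limit falls as $z_\alpha/\sqrt{\mathcal EI}$. In contrast, any valid limit based on the total count satisfies $P_0(\hat\sigma\ge\delta B_1/S_-)\ge1-\alpha$ at every exposure, where $B_1=\int b_1du$.*

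2. *If $\Delta_\nu\le\Delta<\Delta_c$, let $q_->0$ be the smallest $q$ with $\Psi(q)\le\Delta$, and put*
$$
\sigma_{\rm fl}=\frac{\delta\,n}{q_-}. \tag{24}
$$
*Every valid limit satisfies $P_0(\hat\sigma\ge\sigma_{\rm fl})\ge1-\alpha$ at every exposure. The limit $\hat\sigma_1$ converges to $\sigma_{\rm fl}$ in mean square under $P_0$ as $\mathcal E\to\infty$.*

3. *If $\Delta\ge\Delta_c$, every valid limit is infinite with $P_0$-probability at least $1-\alpha$.*

*Proof.* The minimum in Eq. (5) is attained, so $I=0$ if and only if some allowed $s_f$ is a multiple of $b_1$. This is the condition $\Delta\ge\Delta_\nu$, and Result 2 gives the first claim.

For the total count, take the halo attaining $S_-$, with $\theta=-\delta$ and $\sigma=\delta B_1/S_-$. The count then has the same distribution as under $P_0$, and Eq. (2) gives the bound.

In the second regime, $K(\sigma)=0$ if and only if $\sigma s_f=-\theta b_1$ for an allowed pair $(f,\theta)$. For $\sigma>0$ this requires $\sigma q=-\theta n$ with $q\ge q_-$ and $|\theta|\le\delta$. That is possible exactly when $\sigma\le\sigma_{\rm fl}$. At $\sigma_{\rm fl}$ an allowed model thus reproduces $P_0$ itself, and Eq. (2) gives the floor.

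The function $K(\sigma)/\mathcal E$ does not depend on the exposure and is positive above $\sigma_{\rm fl}$. Eq. (9) therefore gives $\sigma_1\to\sigma_{\rm fl}$. Applying Eq. (12) to the model that reproduces $P_0$ yields $\int\omega b\,du\ge\sigma_{\rm fl}S_\omega+B_\omega$. This sharpens Eq. (14) to $(\sigma_1-\sigma_{\rm fl})S_\omega\ge J$, and Eq. (15) becomes

$$
{\rm Var}_0X\le\frac{(\sigma_1-\sigma_{\rm fl})^2}{L}\to0 .
$$

Since $E_0X=\sigma_1$, the convergence follows. The third regime is Eq. (19). $\square$

In the first regime, the gain over the counting limit grows at least as $\sqrt{\mathcal E}$, at fixed mass and fixed $\Delta$.

The minimization of $\Psi$ is elementary. Write $f_>=f_0/p$ for the normalized SHM tail. For the two orders of the KL divergence,

$$
\Psi=d(q\|p)+q\,D_{KL}(\varphi\|f_>)\qquad\text{and}\qquad\Psi=d(p\|q)+p\,D_{KL}(f_>\|\varphi).
$$

For the Pearson and Neyman divergences, with $\chi$ and $\chi'$ as in Table 1,

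$$
\Psi+1=\frac{(1-q)^2}{1-p}+\frac{q^2(1+\chi)}{p}\qquad\text{and}\qquad\Psi+1=\frac{(1-p)^2}{1-q}+\frac{p^2(1+\chi')}{q}.
$$

For the $L^1$ norm, $\Psi=|q-p|+\|q\varphi-pf_>\|_1$, which is smallest at $q=p$ by the triangle inequality. The minima are collected in Table 1.

| Distance measure | $F(t)$ | $\Delta_\nu$ (floor appears) | $\Delta_c$ (no limit) |
|---|---|---|---|
| $D_{KL}(f\Vert f_0)$ | $t\ln t$ | $-\ln\big(1-p+p\,e^{-D_{KL}(\varphi\Vert f_>)}\big)$ | $-\ln(1-p)$ |
| $D_{KL}(f_0\Vert f)$ | $-\ln t$ | $p\,D_{KL}(f_>\Vert\varphi)$ | $\infty$ |
| Pearson $\chi^2$ | $(t-1)^2$ | $p\chi/[1+(1-p)\chi]$ | $p/(1-p)$ |
| Neyman $\chi^2$ | $(t-1)^2/t$ | $\big(1-p+p\sqrt{1+\chi'}\big)^2-1$ | $\infty$ |
| $L^1$ norm | $\lvert t-1\rvert$ | $p\,\Vert\varphi-f_>\Vert_1$ | $2p$ |

*Table 1: Critical values of the distance measures. Here $\chi=\int\varphi^2/f_>\,dv-1$ and $\chi'=\int f_>^2/\varphi\,dv-1$. The values do not depend on $\delta$ or on the exposure.*

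For the order $D_{KL}(f_0\|f)$ used in Ref. [2], the floor occurs for every $\Delta>0$, provided that neutrino recoils extend above the energy threshold. To see this, lower the mass so that $v_{\rm th}$ approaches the SHM endpoint. The product $\mu v_{\rm th}$ stays fixed, so $\varphi$ stays bounded below on the shrinking SHM tail. Hence $\Delta_\nu\le p\ln(C/p)\to0$ for a constant $C$, and there is an interval of masses in the second regime.

The floor refers to the time-integrated spectrum of one nuclear species. Timing, direction or additional targets may lift it. Results 1 and 2 include such information through the label $x$.

## 8 Conclusions

We have derived upper limits on the dark matter cross section that are valid over a whole divergence ball of velocity distributions and use the unbinned data. The limit of Eq. (10) is within a universal factor of the best expected limit at any exposure. The limit of Eq. (16) is optimal at large exposure whenever $I>0$. Each requires one convex optimization, and neither makes an astrophysical assumption beyond that of Refs. [1,2].

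The improvement over rate-based brackets is unbounded in two regimes. It grows as $\epsilon^{-1/2}$ near the point where a KL ball first contains an undetectable halo. It grows as $\sqrt{\mathcal E}$ with an uncertain neutrino background when $\Delta<\Delta_\nu$. For $\Delta_\nu\le\Delta<\Delta_c$, no analysis of the recoil spectrum can pass the floor of Eq. (24), and our limit reaches it.

We do not claim that the factor 3.61 is sharp. Results 3 and 4 use the idealized response of Eq. (20), whereas Results 1 and 2 allow realistic responses. All results require a background model of the form (1). We have not evaluated the limits on the data of any experiment.

## Appendix A: Large-exposure limits

The first-order conditions for Problem (5) are

$$
\int hb_j\,dx=0,\qquad \int hs_f\,dx\ge\int hs_{f_*}dx=\int h^2b\,dx=I\qquad(f\in\mathcal B).
$$

*Validity.* Assume $2\gamma<\alpha$. Under any $(\sigma,f,\theta)$, the mean and variance of $T$ satisfy

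$$
\bar T\ge\mathcal E\Big(\frac{\sigma I}{M}+\int bw\,dx\Big),\qquad W=\mathcal E\int w^2\lambda\,dx\ge\gamma^{-2}.
$$

We use the Berry-Esseen inequality for Poisson sums [20]. It states that the distribution function of $(T-\bar T)/\sqrt W$ differs from $\Phi$ by at most $0.3041\,\mathcal E\int|w|^3\lambda\,dx/W^{3/2}$. Since $|w|\le1$, this is less than $\gamma$. Therefore

$$
P\big(T<\bar T-z_{\alpha-2\gamma}\sqrt W\big)\le\alpha-\gamma .
$$

Next, $1-e^{-y}\ge y-y^2/2$ for $y\ge0$, and $w^4\le w^2$. Thus $Ee^{-\tau Q}\le\exp(-\tau W+\tau^2W/2)$ for $\tau>0$. Markov's inequality with $\tau=\sqrt{2\ln(1/\gamma)/W}$ gives

$$
P\big(Q\le W-\sqrt{2W\ln(1/\gamma)}\big)\le\gamma .
$$

Outside this event, $\sqrt W\le\sqrt Q+\sqrt{2\ln(1/\gamma)}$. Outside both events, Eq. (16) gives $\hat\sigma_2\ge\sigma$. This proves Eq. (2).

*Limiting distribution.* Let $\mathcal E\to\infty$ under $P_0$, and let $Z$ be standard normal. Then $\gamma\to0$, $\ln(1/\gamma)/\mathcal E\to0$, and $Q/\mathcal E\to I/M^2$ in probability. Also, $(T-\mathcal E\int bw\,dx)/\sqrt{\mathcal E}$ converges in distribution to $Z\sqrt I/M$. Hence $\sqrt{\mathcal E}\,\hat\sigma_2$ converges in distribution to $\max\{0,(Z+z_\alpha)/\sqrt I\}$, which is the equality in Eq. (17).

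*Optimality.* Take $\sigma=t/\sqrt{\mathcal E}$, $f=f_*$ and $\theta=-\sigma c_*$. This $\theta$ lies in $\Theta$ for large $\mathcal E$, and the intensity is $b(1+\sigma h)$. The likelihood ratio $\mathcal L$ of this model to $P_0$ obeys

$$
\ln\mathcal L=\sum_i\ln\big(1+\sigma h(x_i)\big)-\mathcal E\sigma\int hb\,dx\ \longrightarrow\ \rho Z-\frac{\rho^2}2,\qquad\rho=t\sqrt I ,
$$

in distribution under $P_0$. This follows from a second-order expansion, since $h$ is bounded.

For any $\zeta>0$ we have $1\le\zeta\mathcal L+(1-\zeta\mathcal L)_+$. Integrating over the event $\hat\sigma<\sigma$ and using Eq. (2),

$$
P_0(\hat\sigma<\sigma)\le\zeta\alpha+E_0(1-\zeta\mathcal L)_+ .
$$

The last integrand is a bounded continuous function of $\ln\mathcal L$. For $\zeta=\exp(\rho z_\alpha-\rho^2/2)$, its expectation tends to $\Phi(\rho-z_\alpha)-\zeta\alpha$. This proves the inequality in Eq. (17). $\square$

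## Appendix B: Threshold asymptotics

Write $\xi=v-v_{\rm th}$, or $\xi=u-v_{\rm th}$ for functions of $u$. Integrals run over $[v_{\rm th},v_+]$. Constants $C$ do not depend on $\epsilon$.

*Allowed halos.* For a function $0<g\le1$ above threshold, define

$$
\Gamma=\int f_0\,g\,dv,\qquad H=\int f_0\,g\ln(e/g)\,dv\ge\Gamma .
$$

Extend $g$ by $1$ below threshold, and put $f=gf_0/N$ with $N=1-p+\Gamma$. With $y=(H-\Gamma)/N$,

$$
D_{KL}(f\|f_0)=-\ln N-y\le-\ln N-\ln(1+y)=-\ln(1-p+H).
$$

Hence $H=\epsilon$ implies $f\in\mathcal B$, and then $N\to1-p$ as $\epsilon\to0$.

*A bound for all halos.* Let $U$ be bounded and zero for $v\le v_{\rm th}$, and put $Y=\int f_0e^{-U}dv$. Eq. (7) with $\tau=1$, together with $\ln t\ge1-1/t$, gives

$$
\int U\,df\ge\ln\frac{1-p+\epsilon}{1-p+Y}\ge\frac{\epsilon-Y}{1-p+\epsilon}\qquad\text{for all }f\in\mathcal B . \tag{25}
$$

*Upper bound on $I$.* Take $g=(1+\xi/\ell)^{-2}$. Then $H$ is continuous and increasing in $\ell$. As $\ell\to0$, dominated convergence gives

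$$
\frac H\ell\to a\int_0^\infty\frac{1+2\ln(1+y)}{(1+y)^2}\,dy=3a .
$$

The condition $H=\epsilon$ thus gives $\ell\simeq\epsilon/(3a)$. Moreover, $\eta_f(v_{\rm th}+\ell y)/\ell$ is bounded by $C/(1+y)$ and tends to $a/[(1-p)v_{\rm th}(1+y)]$. Therefore

$$
I\le\int\frac{k^2\eta_f^2}{b}\,du\simeq\frac{k_0^2\,a^2\ell^3}{b_0(1-p)^2v_{\rm th}^2},
$$

which is the value in Eq. (21).

*Lower bound on $I$.* Take $U=2\ln(1+\xi/\ell)$ with $\ell=\epsilon/(3a)$, so that $Y\simeq a\ell=\epsilon/3$. For any $f$, Fubini's theorem and the Cauchy-Schwarz inequality give

$$
\int U\,df=\int\eta_f\,(uU)'\,du\le\Big(\int\frac{k^2\eta_f^2}{b}du\Big)^{1/2}\Big(\int\frac b{k^2}\big[(uU)'\big]^2du\Big)^{1/2}.
$$

Here $(uU)'=2u/(\ell+\xi)+U$. The term $U$ has norm $O(\ln(1/\ell))$, which is negligible compared with the norm of the first term, of order $\ell^{-1/2}$. The last integral is therefore $\simeq4b_0v_{\rm th}^2/(k_0^2\ell)$. With Eq. (25),

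$$
I\ge(1+o(1))\Big(\frac{2\epsilon}{3(1-p)}\Big)^2\frac{k_0^2\,\ell}{4b_0v_{\rm th}^2},
$$

which matches the upper bound.

*The minimal rate.* We have $\int s_f\,du=\int r\,df$, with $r(v)=v^{-1}\int_{v_{\rm th}}^vk\,du$ above threshold and $r=0$ below it. This function satisfies $\xi/C\le r\le C\xi$, and $r\simeq k_0\xi/v_{\rm th}$ as $\xi\to0$.

The choice $g=e^{-\xi/\ell}$ has $H\simeq2a\ell$, so $H=\epsilon$ gives $\ell\simeq\epsilon/(2a)$. Its rate is $\simeq ak_0\ell^2/[(1-p)v_{\rm th}]$. Conversely, take $U=v_{\rm th}r/(k_0\ell)$ with $\ell=\epsilon/(2a)$. Then $Y\simeq\epsilon/2$, and Eq. (25) gives

$$
S_-\ge(1+o(1))\,\frac{k_0\,\ell\,\epsilon}{2(1-p)v_{\rm th}} .
$$

Both bounds equal the value in Eq. (21) to leading order. The expression for $G$ follows from Eq. (18).

*Counting in a region.* Let $A$ be any measurable set of recoil energies, with background $B_A>0$ and minimal signal $S_-(A)$. Clearly $S_-(A)\le S_-\le C\epsilon^2$.

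Now take $g$ constant. The condition $pg\ln(e/g)=\epsilon$ gives $pg\simeq\epsilon/\ln(1/\epsilon)$, so that $\eta_f\le C\epsilon/\ln(1/\epsilon)$ for all $u\ge v_{\rm th}$. Since $k/b$ is bounded, $S_-(A)\le CB_A\,\epsilon/\ln(1/\epsilon)$. Multiplying the two bounds,

$$
\frac{S_-(A)^2}{B_A}\le\frac{C\epsilon^3}{\ln(1/\epsilon)}\qquad\text{uniformly in }A .
$$

The median counting limit in $A$ is asymptotically $z_\alpha\sqrt{B_A/\mathcal E}/S_-(A)$. Comparing it with $z_\alpha/\sqrt{\mathcal EI}$ proves the last claim of Result 3. $\square$
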